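\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\widehat{\mathbb{C}}}

\begin{document}

\begin{center}
{\Large\bf On isochronous oscillators with entire coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

\noindent
{\bf Abstract.}
We prove that a real equation $\ddot x+f(x)\dot x+g(x)=0$ with entire $f$ and
$g$ has a nondegenerate isochronous center at the origin if and only if $f$ is
odd and $g(x)=kx+x^{-3}(\int_0^x\xi f(\xi)d\xi)^2$ with $k>0$. This was known
for polynomials. In particular, the harmonic oscillator is the only entire
isochronous potential, which answers a question of Robnik and Romanovski.
We also show that an isochronous potential which is algebroid outside a totally
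disconnected compact set of $\sigma$-finite length is algebraic. If it is
single-valued there, it is the harmonic or the isotonic oscillator.

\vspace{0.3in}

\noindent
AMS classification scheme numbers: 34C05, 34C25, 34M35, 30D05

\vspace{0.3in}

Our subject is the Li\'enard system
\begin{equation}\label{sys}
\dot x=y,\qquad \dot y=-g(x)-f(x)y,
\end{equation}
in which $f$ and $g$ are real analytic near $x=0$ and
\begin{equation}\label{cond}
g(0)=0,\qquad g'(0)=k>0 .
\end{equation}
Put
$$
U(x)=\int_0^x g(\xi)\,d\xi,\qquad F(x)=\int_0^x f(\xi)\,d\xi,\qquad
\Phi(x)=\int_0^x \xi f(\xi)\,d\xi .
$$
For $f\equiv0$ the system describes a particle in the potential $U$. A center at
the origin is {\it isochronous} if all small closed orbits have the same period.

Urabe \cite{ur,ur2} described the isochronous potentials by means of an
arbitrary odd function. His description is local and implicit, and it does not
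tell which functions of $x$ occur. The only polynomial among them is the
harmonic potential \cite{cj}. Robnik and Romanovski \cite{rr} gave a short proof
of Urabe's criterion, constructed a non-harmonic example analytic on the real
axis, and asked whether such an example can be entire. Chalykh and Veselov
\cite{cv} later showed that the rational isochronous potentials are
\begin{equation}\label{iso}
U(x)=\frac k8\,x^2\left(\frac{2+cx}{1+cx}\right)^2,\qquad c\in\mathbb R,
\end{equation}
that is, the harmonic oscillator ($c=0$) and the shifted isotonic oscillator.
Further examples on the real axis are given in \cite{do,gz}.

In the presence of damping, Sabatini \cite{sa} found the isochronous systems with
odd $f$ and $g$. Christopher and Devlin \cite{cd} obtained a local criterion for
arbitrary analytic $f$ and $g$, which has many non-symmetric solutions. The
conjecture that none of the latter is polynomial was settled by Amel'kin
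\cite{am}. We replace polynomials by arbitrary entire functions, with no
restriction on their growth.

\begin{teo}\label{t1}
Let $f$ and $g$ be entire functions, real on the real axis, and let
(\ref{cond}) hold. The origin is an isochronous center of (\ref{sys}) if and
only if $f$ is odd and
\begin{equation}\label{sab}
g(x)=kx+\frac{\Phi(x)^2}{x^3}.
\end{equation}
In particular, $kx^2/2$ is the only entire isochronous potential.
\end{teo}

Without damping we can also allow poles, essential singularities and finite
branching. Below $\Cb$ is the Riemann sphere, and length means one-dimensional
Hausdorff measure on it.

\begin{teo}\label{t2}
Let $f\equiv0$, let (\ref{cond}) hold, and let the origin be an isochronous
center. Let $K\subset\Cb\setminus\{0\}$ be a totally disconnected compact set of
$\sigma$-finite length.

{\rm(a)} If $U^d+c_1U^{d-1}+\dots+c_d=0$ near $0$, where the $c_j$ are
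meromorphic in $\Cb\setminus K$, then $U$ is an algebraic function.

{\rm(b)} If $U$ extends meromorphically to $\Cb\setminus K$, then $U$ has the
form (\ref{iso}).
\end{teo}

The theorem of Chalykh and Veselov is the case $K=\emptyset$ of (b). The case
$K=\{\infty\}$ covers all potentials meromorphic in the plane, and every
countable compact $K$ is allowed as well. The algebraic isochronous potentials
arising in (a) are described in \cite{cv}. We show at the end that neither
assumption on $K$ can be omitted.

Degrees and expansions at infinity are not available for entire coefficients.
Instead we continue the two complex separatrices of the center. If the system
were not symmetric, their monodromy would produce a Jordan curve which a
nonconstant entire function maps into a simple arc, and this is impossible.

A change of the time scale gives $k=1$, which we assume from now on. Let
$\sigma(x)=-x+O(x^2)$ be the analytic involution defined near $0$ by
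$U(\sigma(x))=U(x)$. The function
$$
W(x,z)=\frac{\Phi(x)-\Phi(z)}{x-z}+\frac i2\,(x-z)
$$
is holomorphic across $x=z$ and satisfies
\begin{equation}\label{dif}
W(x,z)-W(z,x)=i(x-z),\qquad \overline{W(x,z)}=W(\bar z,\bar x).
\end{equation}
Our starting point is the criterion of Christopher and Devlin \cite{cd}. We need
it in a different form from theirs, so we include a proof.

\begin{teo}\label{t3}
The origin is an isochronous center of (\ref{sys}) if and only if
$F\circ\sigma=F$ and $w=W(x,\sigma(x))$ satisfies the Abel equation
\begin{equation}\label{abel}
w\,dw=w\,dF-dU .
\end{equation}
\end{teo}

{\it Proof}. By Cherkas' theorem \cite{ch,chr}, the origin is a center if and
only if $F\circ\sigma=F$. Assume this. Then $f(0)=0$ and the eigenvalues at the
origin are $\pm i$. Hence (\ref{abel}) has exactly two holomorphic solutions
vanishing at $0$, namely $w_\pm=\pm ix+O(x^2)$; the curves $y=-w_\pm(x)$ are the
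complex separatrices. The equation is real and invariant under $\sigma$, so
$w_-=\overline{w_+}=w_+\circ\sigma$ for real $x$. Thus $w_\pm=u\pm ir$ with $u$,
$r$ real and $r\circ\sigma=-r$.

Along the orbits of (\ref{sys}),
$$
\frac d{dt}\log(y+w_+(x))=-\frac g{w_+}=w_+'-f .
$$
Taking imaginary parts gives $\oint r'(x)\,dt=2\pi$ on every small closed orbit.
The map $(x,y)\mapsto(\sigma(x),y)$ takes such an orbit to itself and reverses
its orientation. Since $dt=dx/y$, the period is $T=-\oint\sigma'(x)\,dt$. With
$s=(x-\sigma(x))/2$ we obtain
$$
T-2\pi=\oint (s-r)'(x)\,dt .
$$
The function $s-r$ changes sign under $\sigma$. If it is not identically zero,
its lowest term has odd degree, so its derivative has a fixed sign for small
$x\ne0$, and $T\neq2\pi$. As $T\to2\pi$ at the origin, isochronicity is
equivalent to $r=s$.

Subtracting the equations for $w_+$ and $w_-$ gives $d(ur)=r\,dF$. If $r=s$,
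then $2us=\Phi(x)-\Phi(\sigma(x))$, so $w_+=W(x,\sigma(x))$. Conversely, if
$W(x,\sigma(x))=ix+O(x^2)$ solves (\ref{abel}), it equals $w_+$, and $r=s$.
$\square$

\medskip
For $f\equiv0$ we recover Urabe's criterion in the form found by Zampieri
\cite{za}; see also \cite{cmv,gz}.

\begin{cor}\label{c1}
The potential $U$ is isochronous if and only if $8U(x)=(x-\sigma(x))^2$.
\end{cor}

{\it Proof of Theorem \ref{t1}}. If $\sigma(x)=-x$, then $F\circ\sigma=F$ says
that $f$ is odd. In that case $w=\Phi/x+ix$, and (\ref{abel}) becomes
$g=w(f-w')=x+\Phi^2/x^3$. If $f$ is odd and (\ref{sab}) holds, then $g$ is odd,
so $\sigma(x)=-x$ and sufficiency follows. For necessity we assume that the
center is isochronous, and we must prove that $\sigma(x)=-x$.

Let $Z=\{(x,z)\in\C^2:U(x)=U(z)\}$. Both projections are open on every local
branch of this analytic curve. Let $\Gamma$ be the irreducible component of $Z$
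containing the graph of $\sigma$. It is not the diagonal, and it is invariant
under complex conjugation and under $(x,z)\mapsto(z,x)$. By Theorem \ref{t3} and
the identity theorem, $F(x)=F(z)$ on $\Gamma$, and both $W(x,z)$ and $W(z,x)$
satisfy (\ref{abel}) on the normalization of $\Gamma$.

By a {\it path} we mean a curve, defined on a compact interval, which is
piecewise real analytic after a change of parameter. Paths have finite length.
Their images and continuous lifts under nonconstant holomorphic functions are
again paths. An entire function has at most countably many critical values, so
paths can be chosen to avoid them except at the endpoints.

\begin{lem}\label{l1}
Let $x(\tau)$, $0\le\tau\le1$, be a path and let $(x(0),z_0)\in\Gamma$. There is
a path $z(\tau)$ with $z(0)=z_0$ and $(x(\tau),z(\tau))\in\Gamma$ for all $\tau$.
\end{lem}

{\it Proof}. Lifts to the normalization of $\Gamma$ exist locally, so it is
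enough to show that a lift defined on $[0,\tau_0)$ converges. By (\ref{abel}),
$$
|w\,dw|\le C(|w|+1)\,|dx|
$$
along the lift, both for $w=W(x,z)$ and for $w=W(z,x)$. The path $x(\tau)$ has
finite length, so both functions are bounded by Gronwall's inequality. By
(\ref{dif}), $z(\tau)$ is bounded. Its limit set is connected and lies in the
discrete set $U^{-1}(U(x(\tau_0)))$. Hence $z(\tau)$ converges, and so does the
lift, because the normalization map is finite. $\square$

\medskip
A {\it chain} from $x$ to $z$ is a sequence $x=p_0,\dots,p_n=z$, $n\geq0$, with
all $(p_{j-1},p_j)\in\Gamma$. Applying Lemma \ref{l1} repeatedly, we can move a
chain continuously while its first point follows any given path. The next lemma
is a quotient construction of the kind used by Eremenko and Rubel \cite{er},
following Grauert.

\begin{lem}\label{l2}
There is a surjective real entire function $h(x)=x^2/2+O(x^3)$ such that
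$h(x)=h(z)$ if and only if $x$ and $z$ are joined by a chain. Every entire
function invariant under $\sigma$ near $0$ is an entire function of $h$.
\end{lem}

{\it Proof}. Let $R\subset Z$ be the equivalence relation defined by chains, and
let $(x,z)\in R$. Since the projections are open, a small perturbation of a chain
gives $(x',z')\in R$ on a non-critical level of $U$, lying on a component $Z'$ of
$Z$ through $(x,z)$. Any point of $Z'$ can be reached from $(x',z')$ by a path
$(x(\tau),z(\tau))$ in $Z'$ which avoids the critical levels except possibly at
its end. Move the chain along $x(\tau)$. By uniqueness of lifts under $U$, its
last point follows $z(\tau)$. Hence $Z'\subset R$. So $R$ is a union of
components of $Z$. It is therefore closed and has open projections, and the
quotient $B=\C/R$ is Hausdorff.

Near a point $p$ choose a coordinate $\zeta$ with $U=U(p)+\zeta^m$. There $R$ is
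a union of lines $\zeta'=\varepsilon\zeta$, where $\varepsilon$ runs over a group
of roots of unity, say of order $e$. We take $\zeta^e$ as a chart on $B$. The
transition maps are homeomorphisms preserving the nonconstant holomorphic
function $U$, so they are holomorphic. Thus $B$ is a Riemann surface, and the
projection $h:\C\to B$ is holomorphic and onto.

A holomorphic map on $\C$ which is invariant under $\sigma$ near $0$ takes equal
values at $x$ and $z$ for all $(x,z)\in\Gamma$, so it descends to $B$. This
applies to the lift of $h$ to the universal covering of $B$, because
$\sigma(0)=0$. The covering therefore has a section, and $B$ is simply connected.
It is not the sphere, since $U$ descends to it, and it is not the disc, by
Liouville's theorem. So $B=\C$.

At $p=0$ we have $e=2$, and the condition $h=x^2/2+O(x^3)$ fixes the affine
coordinate on $B$. The function $\overline{h(\bar x)}$ has the same fibers and
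the same normalization, so it equals $h$. $\square$

\medskip
Put $\lambda=h(x)$. By Lemma \ref{l2}, $dF=a(\lambda)\,d\lambda$ and
$dU=b(\lambda)\,d\lambda$ with $a$, $b$ entire and $b(0)=1$. Equation
(\ref{abel}) becomes
\begin{equation}\label{abel2}
w\,\frac{dw}{d\lambda}=a(\lambda)w-b(\lambda).
\end{equation}

\begin{lem}\label{l3}
{\rm(a)} Every path in the $\lambda$-plane has a lift under $h$ starting at any
prescribed point over its beginning.

{\rm(b)} If $\lambda_0$ is a critical value of $h$, then $b(\lambda_0)\ne0$, and
every point of $h^{-1}(\lambda_0)$ has multiplicity $1$ or $2$.
\end{lem}

{\it Proof}. (a) Let $\tau_0$ be the supremum of those $\tau$ for which the
required lift exists on $[0,\tau]$. Since $h$ is onto, some lift $p(\tau)$ exists
on an interval $[\tau_1,\tau_0]$ with $\tau_1<\tau_0$. Join $p(\tau_1)$ by a
chain to the end of a required lift on $[0,\tau_1]$, and move the chain along
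$p(\tau)$. Its last point extends that lift to $[0,\tau_0]$. A lift can always be
continued locally, so $\tau_0$ is the end of the parameter interval.

(b) Suppose that $(p,q)\in\Gamma$ lies over $\lambda_0$ and that $h$ has
multiplicities $e>e'$ at $p$ and $q$. On a local branch of $\Gamma$ through
$(p,q)$ expand all functions in Puiseux series in $\lambda-\lambda_0$. The first
nonconstant term of $x-z$ has exponent $1/e$. By (\ref{dif}), one of the
solutions $W(x,z)$, $W(z,x)$ of (\ref{abel2}) has first nonconstant term
$c(\lambda-\lambda_0)^\mu$ with $0<\mu\le1/e\le1/2$. This solution vanishes at
$\lambda_0$, since otherwise it would be holomorphic by Cauchy's theorem. Now
(\ref{abel2}) gives
$$
\mu c^2(\lambda-\lambda_0)^{2\mu-1}\to-b(\lambda_0).
$$
Hence $\mu=1/2$, $e=2$, $e'=1$ and $b(\lambda_0)\neq0$.

So along a chain over $\lambda_0$ the multiplicity can change only between $1$
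and $2$, and only if $b(\lambda_0)\ne0$. This proves (b) when the multiplicity is
not constant on the fiber. It also proves (b) for $\lambda_0=0$, since $b(0)=1$
and $x=0$ is a double point. In the remaining case $\lambda_0\neq0$ and
$h-\lambda_0=h_1^e$ with $h_1$ entire and $e\ge2$. As $h_1(0)\ne0$, we have
$h_1\circ\sigma=h_1$. By Lemma \ref{l2}, $\lambda-\lambda_0$ then has an entire
$e$-th root, which is false. $\square$

\medskip
Fix a non-critical value $\lambda_*$ of $h$. A {\it branch} will now mean a germ
of $h^{-1}$ at $\lambda_*$. An {\it edge} is an ordered pair $(x,z)$ of branches
with $(x(\lambda),z(\lambda))\in\Gamma$ identically; its ends $x$ and $z$ are
distinct. The {\it labels} of the edge are the germs $W(x,z)$ and $W(z,x)$, in
this order. They solve (\ref{abel2}), and different edges may share a label.

An {\it arc} will mean a simple polygonal path from $\lambda_*$ to a critical
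value $\lambda_0$ which contains no other critical value. By Lemma \ref{l3},
every branch continues along the arc and becomes a convergent power series in
$(\lambda-\lambda_0)^{1/2}$ at its end. Changing the sign of this root and
continuing back defines an involution $M$ of the set of branches. It moves
exactly those branches whose limit is a critical point of $h$. It takes edges to
edges, acts on labels by the same rule, and preserves analytic identities. We
need three properties.

\begin{itemize}
\item[(A)] {\it $M$ moves exactly those labels which vanish at $\lambda_0$. On
the set of all labels it is the identity or a single transposition.}

Indeed, a solution of (\ref{abel2}) with a nonzero limit is holomorphic at
$\lambda_0$. Since $b(\lambda_0)\ne0$, only one integral curve passes through
$(\lambda_0,0)$, namely $\lambda=\lambda_0-w^2/(2b(\lambda_0))+O(w^3)$. It gives
two solutions, which are exchanged by the change of sign.

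\item[(B)] {\it If $M$ exchanges the labels of an edge, it exchanges its ends.}

Indeed, both labels vanish at $\lambda_0$. By (\ref{dif}) the two ends have the
same limit, so they are the two branches at a double point.

\item[(C)] {\it Let two arcs meet only at $\lambda_*$, and let $M$, $M'$ be their
involutions. Every nonempty finite set of branches invariant under both contains
a fixed point of $M$ or of $M'$.}

Suppose not. The union $\gamma$ of the arcs is a simple polygonal path. Its lifts
determined by the given branches are disjoint apart from their endpoints, and
each endpoint belongs to exactly two of them. So their union contains a Jordan
curve. The image under $h$ of the interior of this curve is a nonempty bounded
open set with boundary in $\gamma$. This is impossible, because
$\C\setminus\gamma$ is connected and dense.
\end{itemize}

Let $x=\varphi(X)$ be the local inverse of $X=\sqrt{2h(x)}=x+O(x^2)$. Its Taylor
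coefficients are real, and
$$
h(\varphi(X))=X^2/2,\qquad h'(\varphi(X))\varphi'(X)=X,\qquad
\sigma(\varphi(X))=\varphi(-X).
$$
If $\varphi$ is entire, it takes each value at most twice, so it is a polynomial.
Its derivative has no zeros, so $\varphi(X)=X$ and $\sigma(x)=-x$, as required.
It remains to exclude a finite radius of convergence $\rho$.

Suppose $\rho<\infty$. For $0<|X|<\rho$ the point $\varphi(X)$ is not critical
for $h$. By Lemma \ref{l3}(a) and uniqueness of lifts, $\varphi$ has a finite
radial limit $p$ at each point $X_0$ of the circle $|X|=\rho$. The part of the
disc near $X_0$ is connected, so $\varphi$ maps it into the component, containing
$p$, of the $h$-preimage of a small disc about $X_0^2/2$. Hence $\varphi$ is
continuous on $|X|\le\rho$.

Let $X_1$ be a singular point of $\varphi$ on this circle. Then $\varphi(X_1)$ is
a critical point of $h$, with critical value $\lambda_1=X_1^2/2$. Since $\varphi$
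is real, we may assume $\mathrm{Im}\,\lambda_1\ge0$. Take $\lambda_*$ in the
interval $(0,|\lambda_1|)$. Choose an arc $\gamma_1$ to $\lambda_1$ and an arc
$\gamma_0$ to $0$ whose interiors lie in the open upper and lower halves,
respectively, of the disc $|\lambda|<|\lambda_1|$. Let $M_1$ and $M_0$ be their
involutions.

The real branches $x_{1,2}=\varphi(\pm\sqrt{2\lambda})$ form an edge whose labels
$w_1,w_2$ are complex conjugate for real $\lambda$. The involution $M_0$
exchanges $x_1$ with $x_2$ and $w_1$ with $w_2$. By (A) it fixes all other
labels. The limits of $x_1,x_2$ along $\gamma_1$ are $\varphi(\pm X_1)$, so $M_1$
moves at least one of these two branches.

We claim that it does not move both. Suppose that $x_3=M_1x_1\ne x_1$ and
$x_4=M_1x_2\ne x_2$. There are three cases.

\begin{itemize}
\item[(i)] $M_1$ fixes $w_1$ and $w_2$. Then the edge $(x_3,x_4)$ has labels
$(w_1,w_2)$, so $M_0$ exchanges $x_3$ and $x_4$ by (B). The set
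$\{x_1,\dots,x_4\}$ contradicts (C).

\item[(ii)] $M_1$ moves $w_1$ and $w_2$. By (A) and (B) it exchanges $x_1$ and
$x_2$. The set $\{x_1,x_2\}$ contradicts (C).

\item[(iii)] $M_1$ moves just one of them. Exchanging the indices if necessary,
let $M_1w_1=w_3\notin\{w_1,w_2\}$. The edge $(x_3,x_4)$ has labels $(w_3,w_2)$,
and the edge $(x_5,x_6)=(M_0x_3,M_0x_4)$ has labels $(w_3,w_1)$. By (B), $M_1$
exchanges $x_5$ and $x_6$. The set $\{x_1,\dots,x_6\}$ is thus invariant under
both involutions and has no fixed point of $M_1$. By (C), $x_5=x_3$ or
$x_6=x_4$. The first equality gives $x_6=M_1x_3=x_1$ and $x_4=M_0x_1=x_2$. The
second gives $x_5=M_1x_4=x_2$ and $x_3=M_0x_2=x_1$. Both contradict our
assumption.
\end{itemize}

This proves the claim. Renumber so that $M_1$ moves $x_1$ and fixes $x_2$. By
(\ref{dif}) it moves at least one of $w_1,w_2$, and by (A) and (B) it does not
move both. So exactly one of $w_1,w_2$ vanishes at $\lambda_1$.

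It follows that $\lambda_1$ is not real. If $\lambda_1>0$, the points
$\varphi(\pm X_1)$ are real, and by (\ref{dif}) the limits of $w_1$ and $w_2$ are
conjugate, so they vanish together. If $\lambda_1<0$, the points
$\varphi(\pm X_1)$ are conjugate, so both are critical and $M_1$ moves both
branches.

The conjugate arc $\bar\gamma_1$ therefore meets $\gamma_1$ only at $\lambda_*$.
Conjugation of germs fixes $x_1$ and $x_2$ and exchanges $w_1$ with $w_2$. Hence
the involution of $\bar\gamma_1$ also fixes $x_2$, and of the labels $w_1,w_2$ it
moves only the one that $M_1$ fixes. Name the involutions of these two arcs $M$
and $M'$ so that, on labels,
$$
M=(w_1\;w_3),\qquad M'=(w_2\;w_4),\qquad w_3,w_4\notin\{w_1,w_2\}.
$$
If $w_3=w_4$, then $M'$ exchanges the labels $(w_3,w_2)$ of the edge
$(Mx_1,x_2)$, and by (B) it moves $x_2$. This is false, so the two transpositions
are disjoint. Applying $M$ and $M'$ to $x_1=x_2-i(w_1-w_2)$ yields the branches
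$$
x_2-i(w_j-w_l),\qquad j\in\{1,3\},\quad l\in\{2,4\}.
$$
They form an invariant set on which neither $M$ nor $M'$ has a fixed point. This
contradicts (C), and Theorem \ref{t1} is proved. $\square$

\medskip
{\it Proof of Theorem \ref{t2}}. We use two standard topological facts. A closed
totally disconnected subset of a surface is nowhere dense and separates no
domain. A countable union of totally disconnected compact sets in a surface is
totally disconnected. We also use Besicovitch's theorem \cite{be,yo}: a
continuous function on a plane domain which is holomorphic outside a closed set
of $\sigma$-finite length is holomorphic.

(a) Put $\Omega=\Cb\setminus K$. By Corollary \ref{c1}, the germ $\sigma$ is
algebraic over the field of meromorphic functions on the domain $\Omega$. Let
$P(x,z)$ be its monic minimal polynomial, of degree $n$ in $z$, and let $S$ be
the connected Riemann surface of the equation $P(x,z)=0$. Then $x:S\to\Omega$ is
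proper of degree $n$, and $z$ is a nonconstant meromorphic function on $S$.

The set $z^{-1}(K)$ is closed and totally disconnected, so $S'=z^{-1}(\Omega)$ is
connected. The function $P(z,x)$ is meromorphic on $S'$. It vanishes on the germ
$z=\sigma(x)$, because $\sigma$ is an involution, and hence on all of $S'$.
Consequently $(x,z)\mapsto(z,x)$ defines a holomorphic involution $\iota$ of
$S'$.

The set $L=K\cup x(S\setminus S')$ is compact, since $x$ is proper. It is a
countable union of totally disconnected compact sets, so it is totally
disconnected. If $Q\subset\Cb\setminus L$ is compact, then $x^{-1}(Q)\subset S'$,
and
$$
z^{-1}(Q)=\iota\bigl(x^{-1}(Q)\bigr)
$$
is compact. Thus, as $x$ approaches $K$, all $n$ roots of $P(x,\cdot)$ approach
$L$.

The unordered $n$-tuple of roots is a holomorphic map $D$ from $\Omega$ to
$\mathrm{Sym}^n\,\Cb=\C P^n$. The cluster set of $D$ at a point of $K$ is the
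decreasing intersection of the continua $\overline{D(\Delta\setminus K)}$, where
$\Delta$ runs over the discs about that point. It is therefore connected. It lies
in the totally disconnected space $\mathrm{Sym}^nL$, so it is a single point.
Hence $D$ extends continuously to $\Cb$. By Besicovitch's theorem, applied in
affine charts, the extension is holomorphic. The coefficients of $P$ are thus
rational, and $\sigma$ and $U$ are algebraic.

(b) Here $P$ divides $(z-x)^2-8U(x)$. As in the rational case \cite{cv}, this
polynomial must be reducible. Otherwise the identities $P(x,z)=P(z,x)=0$ would
give $U(z)=U(x)$ on all of $S'$. This includes the second germ
$z=2x-\sigma(x)=3x+O(x^2)$, on which the equality fails since $U\sim x^2/2$.
So $n=1$, and by the proof of (a) $\sigma$ is a rational involution. It has degree
one, whence $\sigma(x)=-x/(1+cx)$. Corollary \ref{c1} now gives (\ref{iso}).
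$\square$

\medskip
To sum up, the entire isochronous systems (\ref{sys}) with $k=1$ are parametrized
by one odd entire function $f$. For instance, $f=\sin x$ gives
$$
\ddot x+\dot x\sin x+x+\frac{(\sin x-x\cos x)^2}{x^3}=0,
$$
and $f\equiv0$ gives only the harmonic oscillator. We close with examples showing
the role of the hypotheses.

Analyticity on the real axis is not enough in Theorem \ref{t1}, by the examples
of \cite{rr,do,gz}. The reality of the coefficients is also essential to the
argument. Take
$$
g(x)=e^x-1,\qquad f(x)=i(e^x-1).
$$
Then $F=iU$, and $w_+=i(U+x)$ and $w_-=i(U+\sigma(x))$ solve (\ref{abel}). Their
difference is $i(x-\sigma(x))$, so $w_+=W(x,\sigma(x))$ as in the proof of
Theorem \ref{t3}. Both identities of that theorem hold, although $U=e^x-1-x$ is
not even.

In Theorem \ref{t2}, total disconnectedness cannot be omitted. The involution
$e^x+e^z=2$, of the kind considered in \cite{do,gz}, gives the transcendental
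isochronous potential
$$
U(x)=\tfrac18\bigl(x-\log(2-e^x)\bigr)^2 .
$$
It is holomorphic in the plane cut along the rays $[\log2,+\infty)+2\pi im$,
$m\in\mathbb Z$. Together with $\infty$ these rays form a compact set of
$\sigma$-finite length.

Nor can the condition on the length be omitted. Let $E$ be a Cantor set of
positive area in the open right half-plane, symmetric about the real axis. By the
measurable Riemann mapping theorem there is a unique quasiconformal homeomorphism
$\psi$ of $\Cb$ fixing $0,1,\infty$ whose Beltrami coefficient is $1/2$ on $E$
and $0$ elsewhere. It commutes with conjugation. The real involution
$\sigma(x)=\psi(-\psi^{-1}(x))$ is conformal outside the Cantor set
$K=\psi(E\cup(-E))$. It has nonzero dilatation on a set of positive area, so it
is not a M\"obius map. Hence $(x-\sigma(x))^2/8$ is an isochronous potential,
meromorphic outside $K$, which is not of the form (\ref{iso}).

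Our methods leave open the case of nonzero damping with transcendental
meromorphic coefficients. Poles destroy both the estimate in Lemma \ref{l1} and
property (C).

\end{document}
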